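\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}

\newcommand{\Ass}{{\rm Ass}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\lkv}{\mathfrak{lkv}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\grt}{\mathfrak{grt}}
\renewcommand{\div}{{\rm div}}
\newcommand{\Tr}{\mathfrak{tr}}
\newcommand{\tr}{{\rm tr}}
\renewcommand{\k}{\mathbb{K}}
\newcommand{\Lie}{\mathfrak{lie}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{On the Kashiwara-Vergne equations in large depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a vanishing theorem for the linearized Kashiwara-Vergne (KV)
Lie algebra which is valid in all weights. Its component of depth
$d\geq 2$ and weight $c+d$ is zero unless $8(d+1)\leq 3(c^2-1)$. The proof
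identifies the linearized second KV equation with a harmonicity condition
for the symmetric group $S_c$. For each fixed $c$, the Raphael-Schneps
conjecture and the Broadhurst-Kreimer conjecture for this Lie algebra
thus become finite problems. Using the computations of Naef and
Willwacher, we settle them for $c\leq 8$ and arbitrary depth.
The Alekseev-Torossian conjecture itself is not proved.
\end{abstract}

\maketitle

Throughout, the ground field $\k$ has characteristic zero. We write
$\Lie_2\subset\Ass_2$ for the free Lie algebra and the free associative
algebra on $x$ and $y$, and $\tr:\Ass_2\to\Tr_2$ for the projection to
cyclic words. All equations below are homogeneous, so we work with
polynomials rather than series. If $\alpha\in\Ass_2$ has no constant term,
then $\partial_x\alpha$ and $\partial_y\alpha$ are defined by
$\alpha=(\partial_x\alpha)x+(\partial_y\alpha)y$.

A special derivation of weight $n\geq 2$ is a pair $u=(a,b)$ of Lie
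polynomials of degree $n$ such that
\begin{equation}\label{special}
[x,a]+[y,b]=0 .
\end{equation}
It acts by $u(x)=[x,a]$ and $u(y)=[y,b]$. Such pairs span a Lie algebra
$\sder_2$ (we leave out weight one). The Kashiwara-Vergne Lie algebra
$\krv_2\subset\sder_2$ is cut out by the condition
\begin{equation}\label{kv2}
\div(u):=\tr(x(\partial_xa)+y(\partial_yb))=\tr(f(x)+f(y)-f(x+y))
\end{equation}
for some polynomial $f$. This Lie algebra measures the non-uniqueness of
solutions of the KV problem \cite{KV}, see \cite{AT}.

For quadratic Lie algebras, Alekseev and Torossian \cite{ATquad} found that
the second KV equation follows from the first. In particular, the
divergence of every special derivation vanishes on such Lie algebras. In
general, condition \eqref{kv2} is expected to be very restrictive. The
Grothendieck-Teichm\"uller Lie algebra $\grt_1$ embeds into $\krv_2$, and
the Alekseev-Torossian conjecture \cite{AT} states that there is nothing
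else. The structure of $\grt_1$ is now known: it is free on one generator in
each odd weight $\geq 3$ (see \cite{Br1,OAI,W}). What is missing is an upper
bound for $\krv_2$.

The usual approach to such a bound is the depth filtration. We say that
$u=(a,b)\in\sder_2$ has {\em type $(c,d)$} if $b$ is homogeneous of degree
$c$ in $x$ and of degree $d$ in $y$. Then $a$ has degree $c-1$ in $x$ and
degree $d+1$ in $y$. We call $d$ the depth and $c$ the codepth of $u$. Every
special derivation is a sum of special derivations of pure type.

\vskip 0.2cm

{\bf Linearized Kashiwara-Vergne problem}: For $d\geq 2$, determine the
space $\lkv^{c,d}$ of all $u=(a,b)\in\sder_2$ of type $(c,d)$ such that
\begin{equation}\label{lkv}
\tr(y(\partial_yb))=0 .
\end{equation}

\vskip 0.2cm

\begin{remark}\label{lowest}
Let $u\in\krv_2$ be homogeneous of weight $n$, and suppose that its
component of lowest depth has depth $d\geq 2$. Then $\div(u)$ contains no
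term of degree less than $d$ in $y$. Since $\tr(x^n+y^n-(x+y)^n)$ contains
$-n\,\tr(x^{n-1}y)$, the right hand side of \eqref{kv2} is zero. The part of
$\div(u)$ of degree $d$ in $y$ is the left hand side of \eqref{lkv} for the
lowest component. Hence this component lies in $\lkv^{n-d,d}$.
\end{remark}

The spaces $\lkv^{c,d}$ were introduced by Raphael and Schneps, see
\cite{FKRS}. They contain the linearized double shuffle spaces $\ls^{c,d}$
of \cite{IKZ,Br2}. The Raphael-Schneps conjecture states that
$\lkv^{c,d}=\ls^{c,d}$. The Broadhurst-Kreimer conjecture, in the form
given in \cite{NW}, states that $\dim\lkv^{c,d}=m_{c,d}$, where
\begin{equation}\label{BK}
\prod_{c,d\geq 1}(1-s^ct^d)^{m_{c,d}}
=1-\frac{s^2t}{1-s^2}+\frac{s^{10}t^2-s^8t^4}{(1-s^4)(1-s^6)} .
\end{equation}
The second conjecture implies the Alekseev-Torossian conjecture by a count
of dimensions. In each monomial $s^ct^d$ on the right hand side of
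\eqref{BK} we have $c\geq 2d$. Therefore $m_{c,d}=0$ for $d>c/2$, and one
expects $\lkv^{c,d}$ to vanish in large depth.

The known results concern bounded depth or bounded weight. The
Raphael-Schneps conjecture holds for $d\leq 3$ \cite{FKRS}. Naef and
Willwacher \cite{NW} verified all three conjectures by computer in weight at
most $29$, and the two linearized ones in a further finite range of small
depth. We are not aware of an earlier vanishing theorem for $\lkv^{c,d}$
in which the depth is unbounded. Our main result is such a theorem.

\begin{theorem}\label{THM}
Let $d\geq 2$. If $\lkv^{c,d}\neq 0$, then
$$
d+1\leq \frac{3(c^2-1)}{8} .
$$
In particular, $\bigoplus_{d\geq 2}\lkv^{c,d}$ is finite dimensional for
every $c$.
\end{theorem}

The same bound holds for the subspaces $\ls^{c,d}$. For multiple zeta
values themselves, duality gives a much better bound on the depth. But
duality is not known to follow from the KV equations or from the double
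shuffle relations (see the discussion in \cite{KM}), so it cannot be used
here.

Theorem \ref{THM} leaves finitely many weights to be examined in each
codepth. A refinement of its proof brings all $c\leq 8$ into the range
of \cite{NW}.

\begin{theorem}\label{small}
The Raphael-Schneps and Broadhurst-Kreimer conjectures hold for
$\lkv^{c,d}$ when $c\leq 8$ and $d\geq 2$ is arbitrary. In this range,
$\lkv^{c,d}$ has dimension one for
$$
(c,d)=(6,2),\ (8,2),\ (8,3),\ (8,4),
$$
and it is zero otherwise.
\end{theorem}

The last of these four spaces is spanned by Brown's exceptional element
attached to the cusp form of weight $12$ \cite{Br2}. For the full equation
\eqref{kv2} we obtain the following.

\begin{corollary}\label{cor}
Let $u=(a,b)\in\krv_2$ be non-zero and homogeneous of weight $n\geq 4$, and
let $c$ be the degree of $b$ in $x$. Then $3c^2+8c\geq 8n+11$. If $c\leq 8$,
then $n\leq 12$ and $u\in\grt_1$.
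\end{corollary}

These results fall short of the Alekseev-Torossian conjecture. They exclude
new solutions only in a region of large depth, and our bound is quadratic
in $c$ while the expected one is linear. Theorem \ref{small} and the last
assertion of Corollary \ref{cor} use the machine computations of \cite{NW}.
Theorem \ref{THM} does not.

The proof rests on an unusual choice of generating function. Normally one
records the powers of $x$ between consecutive letters $y$, and obtains a
polynomial in $d$ variables. We record the powers of $y$ instead, so that
the number of variables is $c$ and the depth becomes the degree.

Let $u=(a,b)\in\sder_2$ be non-zero of type $(c,d)$ with $d\geq 2$. If $a$
were zero, then $[y,b]=0$ and $b=0$. So $a\neq 0$. A Lie polynomial of
degree at least two involves both generators, and hence $c\geq 2$. Write
$$
a=\sum_{k}p_k\,y^{k_1}xy^{k_2}x\cdots xy^{k_c},
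\qquad
P(w_1,\dots,w_c)=\sum_kp_k\,w_1^{k_1}\cdots w_c^{k_c}.
$$
The polynomial $P$ is non-zero and homogeneous of degree $d+1$.

Equation \eqref{special} says that $xa+yb=ax+by$. Call this element
$\Gamma$. For each word $\nu$, the words $x\nu$ and $\nu x$ have the same
coefficient in $\Gamma$, and so do $y\nu$ and $\nu y$. Thus the coefficients
of $\Gamma$ are invariant under rotation of words. The number $p_k$ is the
coefficient of $xy^{k_1}\cdots xy^{k_c}$ in $\Gamma$. Therefore $P$ is
invariant under cyclic permutations of its variables.

The ideal of $\Lie_2$ generated by $x$ is freely generated, as a Lie
algebra, by the elements $x_j=\ad_y^jx$, $j\geq 0$. So $a$ is a Lie
polynomial in the $x_j$. Expand it as
$a=\sum_j q_j\,x_{j_1}\cdots x_{j_{c-1}}$, and put
$Q(v_1,\dots,v_{c-1})=\sum_j q_j\,v_1^{j_1}\cdots v_{c-1}^{j_{c-1}}$. The
binomial formula for $\ad_y^j$ gives
\begin{equation}\label{PQ}
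P(w_1,\dots,w_c)=Q(w_1-w_2,\dots,w_{c-1}-w_c).
\end{equation}
In particular,
\begin{equation}\label{transl}
\sum_{i=1}^c\frac{\partial P}{\partial w_i}=0 .
\end{equation}

Let $D_i$ be the operator which lowers the exponent of $w_i$ in a monomial
by one, and which kills monomials not containing $w_i$. These operators
commute. We call a polynomial in $w_1,\dots,w_n$ {\em harmonic} if it is
annihilated by $D_1^m+\dots+D_n^m$ for all $m\geq 1$. The linear map
$w^k\mapsto w^k/(k_1!\cdots k_n!)$ turns $D_i$ into $\partial/\partial w_i$,
and it identifies these polynomials with the classical harmonic polynomials
of $S_n$.

\begin{proposition}\label{key}
Equation \eqref{lkv} holds if and only if $P$ is harmonic.
\end{proposition}

\begin{proof}
Let $k_1+\dots+k_c=d$, and let $\mu=xy^{k_1}\cdots xy^{k_c}$. We compute the
coefficient of $\tr(\mu)$ in $\tr(y(\partial_yb))=\tr((\partial_yb)y)$. The
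element $(\partial_yb)y$ consists of the terms of $b$ that end with $y$. So
we have to add the coefficients in $b$ of the distinct rotations $\nu$ of
$\mu$ that end with $y$.

Each letter $y$ of $\mu$ determines such a rotation. Each $\nu$ is obtained
$s$ times, where $s$ is the number of rotations that fix $\mu$. The
coefficient of $\nu$ in $b$ equals that of $\nu y$ in $\Gamma$. If the
chosen letter belongs to the block $y^{k_i}$, this coefficient is
$p_{k+e_i}$, where $e_i$ is the $i$-th unit vector. Hence \eqref{lkv} is
equivalent to the equations
$$
\sum_{i=1}^ck_i\,p_{k+e_i}=0\qquad\text{for all }k .
$$
On the other hand, \eqref{transl} reads $\sum_i(k_i+1)\,p_{k+e_i}=0$. Taking
the difference, we see that \eqref{lkv} is equivalent to
$(D_1+\dots+D_c)P=0$.

Evaluation on powers of $w_i$ shows that
$[D_i^m,\partial/\partial w_i]=mD_i^{m+1}$. Thus
$$
\Big[\sum_iD_i^m,\ \sum_i\frac{\partial}{\partial w_i}\Big]
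=m\sum_iD_i^{m+1}.
$$
By \eqref{transl} and induction on $m$, if the first power sum kills $P$,
then all of them do.
\end{proof}

\begin{remark}
In terms of multiple zeta values, the equation $\sum_iD_iP=0$ is a cyclic
version of Hoffman's relation modulo lower depth. The higher power sums
play the same role for the relations of Ohno \cite{Ohno} and the derivation
relations of \cite{IKZ}. The description of the KV equations as a part of
the double shuffle relations is due to Kawamura and Maesaka \cite{KM}.
\end{remark}

The next proposition collects classical facts on harmonic polynomials. We
include the short proofs. For a set $S$ of variables, the {\em $S$-degree}
of a polynomial is its total degree in these variables, and its {\em top
part in $S$} is the sum of the terms of maximal $S$-degree. We denote by
$h_m$ the complete symmetric polynomial of degree $m$.

\begin{proposition}\label{harm}
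Let $R\neq 0$ be a homogeneous harmonic polynomial of degree $N$ in $n$
variables, and let $S$ be a non-empty proper subset of these variables.
\begin{itemize}
\item[(i)] We have $h_m(D_i:i\in S)\,R=0$ for $m>n-|S|$. In particular, $R$
has degree at most $n-1$ in each variable.
\item[(ii)] If $m$ is the $S$-degree of $R$, then $N-m\leq\binom{n-|S|}{2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Newton's identities, every symmetric polynomial in the $D_i$ without
constant term kills $R$. So $\prod_i(1-tD_i)R=R$, and therefore
$$
\prod_{i\in S}(1-tD_i)^{-1}R=\prod_{i\notin S}(1-tD_i)R .
$$
The right hand side has degree at most $n-|S|$ in $t$. This proves (i).

The operator $\sum_{i\in S}D_i^l$ lowers the $S$-degree, whereas
$\sum_{i\notin S}D_i^l$ preserves it. Hence the latter operator kills the
top part of $R$ in $S$. It follows that the coefficient in $R$ of any
monomial of degree $m$ in the variables of $S$ is harmonic in the remaining
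$n-|S|$ variables. One of these coefficients is non-zero, and it has degree
$N-m$.

A harmonic polynomial in one variable is constant. Apply the previous
paragraph with $|S|=1$, and use (i). By induction on $n$, a homogeneous
harmonic polynomial in $n$ variables has degree at most
$(n-1)+\binom{n-1}{2}=\binom{n}{2}$. Applying this bound to the coefficient
just found, we obtain (ii).
\end{proof}

\begin{remark}
At this point we already know that $d+1\leq\binom{c}{2}$. This cannot be
improved using only cyclic symmetry, equation \eqref{transl} and
harmonicity. Indeed, for odd $c$ the product $\prod_{i<j}(w_i-w_j)$ has all
three properties. It is harmonic because a power sum maps it to an
antisymmetric polynomial of smaller degree. To go further, we need the full
strength of the fact that $a$ is a Lie polynomial.
\end{remark}

From now on we assume that $u\in\lkv^{c,d}$.

\begin{proposition}\label{arcs}
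The element $a$ is a Lie polynomial in $x_0,\dots,x_{c-1}$. Consequently, if
$I\subset\{1,\dots,c\}$ is an interval and we replace $w_i$ by $w_i+t$ for
all $i\in I$, then the resulting polynomial $P$ has degree at most $c-1$
in $t$.
\end{proposition}

\begin{proof}
By \eqref{PQ}, the degree of $Q$ in $v_1$ is the degree of $P$ in $w_1$. By
Propositions \ref{key} and \ref{harm}, it is at most $c-1$. So no word in
the expansion of $a$ begins with a generator $x_j$ with $j\geq c$.

We now use a variant of the Dynkin-Specht-Wever argument. Fix $j\geq c$.
Let $\delta$ be the derivation of the free Lie algebra on $x_0,x_1,\dots$
which fixes $x_j$ and kills the other generators. For a non-empty word in
these generators, put
$$
\theta(z_1z_2\cdots z_l)=[\dots[[\delta(z_1),z_2],z_3],\dots,z_l],
$$
and extend $\theta$ linearly. If $\beta$ is a Lie polynomial and $\alpha$
has no constant term, then $\theta(\alpha\beta)=[\theta(\alpha),\beta]$.
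Hence $\theta$ restricts to a derivation on Lie polynomials. It agrees with
$\delta$ on the generators, and so on all Lie polynomials. We have
$\theta(a)=0$, since no word of $a$ begins with $x_j$. Thus $\delta(a)=0$.
As $\delta$ multiplies each word by its degree in $x_j$, the element $a$
does not involve $x_j$. This proves the first assertion, which says that
$Q$ has degree at most $c-1$ in each of its variables.

For the second assertion, cyclic symmetry allows us to assume that
$I=\{1,\dots,i\}$. If $i=c$, then $P$ does not change. If $i<c$, then by
\eqref{PQ} the substitution amounts to replacing $v_i$ by $v_i+t$ in $Q$.
\end{proof}

The last ingredient converts bounds in the directions of roots into a bound
on the total degree. It is an instance of the standard method of removing
fixed components from a linear system. Let
$H_n=\{z\in\k^n:z_1+\dots+z_n=0\}$. For a non-zero polynomial $F$ on $H_n$
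and $i\neq j$, let $\deg_{ij}F$ be the degree of $F(z+t(e_i-e_j))$ in $t$.
This degree is additive on products.

\begin{proposition}\label{roots}
Let $n\geq 2$, and let $F\neq 0$ be a homogeneous polynomial on $H_n$ with
$\deg_{ij}F\leq r$ for all $i\neq j$. Then $\deg F\leq nr/2$. If $n\geq 3$,
then each coordinate $z_i$ divides $F$ to order at least
$\deg F-(n-1)r/2$.
\end{proposition}

\begin{proof}
For $n=2$ we have $\deg F=\deg_{12}F$. Let $n\geq 3$, and argue by
induction. Write $F=z_i^{m_i}F_i$, where $z_i$ does not divide $F_i$. The
restriction of $F_i$ to the hyperplane $z_i=0$ is a non-zero homogeneous
polynomial on $H_{n-1}$. It satisfies the hypothesis, because
$\deg_{jl}F_i=\deg_{jl}F$ for $j,l\neq i$. Hence
$$
\deg F-m_i\leq (n-1)r/2 ,
$$
which is the second assertion. Since $n\geq 3$, the linear forms $z_1$ and
$z_2$ are not proportional on $H_n$. So $z_1^{m_1}z_2^{m_2}$ divides $F$, and
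$m_1+m_2\leq\deg_{12}F\leq r$. One of $m_1,m_2$ is at most $r/2$, and the
first assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Put $k=\lfloor c/2\rfloor$ and $S=\{w_1,\dots,w_k\}$, and let $m$ be the
$S$-degree of $P$. Choose a monomial of degree $d+1-m$ in
$w_{k+1},\dots,w_c$ whose coefficient $F(w_1,\dots,w_k)$ in $P$ is not zero.
Then $F$ is homogeneous of degree $m$. We regard it as a polynomial on
$H_{k+1}$ by means of the coordinates
\begin{equation}\label{coord}
z_1=-w_1,\quad z_2=w_1-w_2,\quad\dots,\quad z_k=w_{k-1}-w_k,\quad
z_{k+1}=w_k .
\end{equation}
For $i<j$, translation by $t(e_j-e_i)$ adds $t$ to $w_i,\dots,w_{j-1}$ and
fixes the other variables. This substitution acts separately on the
coefficient of each monomial in $w_{k+1},\dots,w_c$. So Proposition
\ref{arcs} gives $\deg_{ij}F\leq c-1$. By Propositions \ref{roots} and
\ref{harm}(ii),
\begin{equation}\label{bound}
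m\leq\frac{(k+1)(c-1)}{2},\qquad d+1-m\leq\binom{c-k}{2}.
\end{equation}
The sum of the two right hand sides is $3(c^2-1)/8$ for odd $c$, and
$(3c^2-4)/8$ for even $c$.
\end{proof}

For $c\leq 7$, Theorem \ref{THM} gives $d\leq 17$, so the weight is at most
$24$. For $c=8$ it gives $d\leq 22$. The value $d=22$ corresponds to weight
$30$, which lies just outside the range of \cite{NW}. We exclude it by hand.

\begin{proposition}\label{last}
We have $\lkv^{8,22}=0$.
\end{proposition}

\begin{proof}
Suppose that there is a non-zero element, and keep the notation of the
previous proof. Here $k=4$ and $d+1=23$. The inequalities \eqref{bound}
read $m\leq 17$ and $23-m\leq 6$, so $m=17$. Apply Proposition \ref{roots}
with $n=5$ and $r=7$. Each of the five forms \eqref{coord} divides $F$ to
order at least $17-14=3$. Hence
$$
F=\Pi^3G,\qquad \Pi=w_1(w_1-w_2)(w_2-w_3)(w_3-w_4)w_4 ,
$$
where $G$ is a non-zero quadratic form.

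The operators $D_1,\dots,D_4$ act separately on the coefficient of each
monomial in $w_5,\dots,w_8$. By Proposition \ref{harm}(i), $F$ has degree
at most $7$ in each variable, and
\begin{equation}\label{pair}
h_l(D_i,D_j)F=0\qquad\text{for }l\geq 7\text{ and }1\leq i<j\leq 4 .
\end{equation}
As $\Pi^3$ has degree $6$ in each variable, $G$ contains no squares.

Let $(i,j)$ be one of the pairs $(1,3)$, $(1,4)$, $(2,4)$. The top part of
$\Pi^3$ in $\{w_i,w_j\}$ is $w_i^6w_j^6$ times a non-zero polynomial in the
other two variables. In particular, the degree $l$ of $F$ in $\{w_i,w_j\}$
is at least $12$. For this $l$, the left hand side of \eqref{pair} is the
top part of $F$ in $\{w_i,w_j\}$ evaluated at $w_i=w_j=1$. Top parts are
multiplicative. We conclude that the top part of $G$ in $\{w_i,w_j\}$
vanishes at $w_i=w_j=1$.

This excludes the monomials $w_1w_3$, $w_1w_4$ and $w_2w_4$ from $G$. Thus
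$$
G=\alpha\,w_1w_2+\beta\,w_2w_3+\gamma\,w_3w_4 .
$$
Such a form coincides with its top part in $\{w_1,w_3\}$, and also with its
top part in $\{w_2,w_4\}$. The first pair gives $\alpha+\beta=\gamma=0$, and
the second gives $\alpha=\beta+\gamma=0$. Hence $G=0$, a contradiction.
\end{proof}

It remains to deduce the other two statements.

\begin{proof}[Proof of Theorem \ref{small} and Corollary \ref{cor}]
Let $c\leq 8$. If $c+d\geq 30$, then $\lkv^{c,d}=0$ by Theorem \ref{THM} and
Proposition \ref{last}. So $\ls^{c,d}=0$ as well, and $m_{c,d}=0$ because
$d>c/2$. If $c+d\leq 29$, then $\lkv^{c,d}=\ls^{c,d}$ has dimension
$m_{c,d}$ by the main theorem of \cite{NW}. That theorem is stated over
$\mathbb{Q}$, and it extends to $\k$ since the defining equations are linear
with rational coefficients. Expanding \eqref{BK} up to order $s^8$, we find
that the non-zero $m_{c,d}$ with $c\leq 8$ and $d\geq 2$ are
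$m_{6,2}=m_{8,2}=m_{8,3}=m_{8,4}=1$. This proves Theorem \ref{small}.

Now let $u$ be as in Corollary \ref{cor}. Its component of lowest depth has
type $(c,d)$ with $d=n-c\geq 1$. If $d\geq 2$, then $8(d+1)\leq 3(c^2-1)$ by
Remark \ref{lowest} and Theorem \ref{THM}. If $d=1$, then $c\geq 3$, and the
same inequality holds. Substituting $d=n-c$, we get
$3c^2+8c\geq 8n+11$.

Finally, suppose that $c\leq 8$. Then $d\leq 4$ by Remark \ref{lowest} and
Theorem \ref{small}, so $n\leq 12$. In these weights $\krv_2$ and $\grt_1$
coincide by \cite{NW}.
\end{proof}

\end{document}
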